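\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\SP}{\sharp\mathbf{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Short Proofs for the Subgraph Component Polynomial]
{Short Proofs of Universality and Hardness for the Subgraph Component
Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subgraph component polynomial $Q(G;x,y)$ enumerates the induced subgraphs
of $G$ by order and number of components. P.~Tittmann, I.~Averbouch and
J.A.~Makowsky proved that it is universal for a linear recurrence with three
vertex operations, and that its evaluation is $\SP$-hard at almost every
rational point.

We give simpler proofs of both theorems. Universality is obtained by a linear
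argument, which replaces the factorization of a cubic and the resulting case
analysis. Hardness is obtained from one counting identity and Valiant's
theorem on perfect matchings, which replace a chain of reductions through
three other graph polynomials.

Finally we prove hardness on the two lines $x=-1$ and $x=-2$ which those
authors left open, apart from the trivial points with $y\in\{0,1\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: Two Properties of the Tutte Polynomial}
Two theorems on the Tutte polynomial serve as a model for the study of other
graph polynomials. J.G.~Oxley and D.J.A.~Welsh, \cite{OW}, showed that it
accounts for all multiplicative invariants with a deletion-contraction
recurrence. F.~Jaeger, D.L.~Vertigan and D.J.A.~Welsh, \cite{JVW}, showed that
it is $\SP$-hard to evaluate except on one curve and at finitely many points.

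P.~Tittmann, I.~Averbouch and J.A.~Makowsky, \cite{TAM}, introduced the
\emph{subgraph component polynomial} $Q(G;x,y)$ and found an analogue of each
theorem.\footnote{Our references to \cite{TAM} follow its arXiv version.}
Their central result is the \emph{universality} of $Q(G;x,y)$ with respect to
deletion, extraction and contraction of vertices. They also proved the
\emph{Difficult Point Property}: evaluating $Q(G;x,y)$ is $\SP$-hard at each
rational point with $x\notin\{0,-1,-2\}$ and $y\notin\{0,1\}$.

\subsection{Earlier Proofs and New Ones}
The universality proof in \cite{TAM} first uses multiplicativity to fix the
initial values. It then expands the value of the invariant on the path $P_3$
in two ways, as a cubic in the coefficients of the recurrence. Equating the
results leaves three cases, two of which have to be discarded.

The hardness proof in \cite{TAM} is short on the page, but rests on four
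steps. On line graphs, $Q$ is identified with a substitution instance of the
edge elimination polynomial $\xi$ of \cite{AGM}. C.~Hoffmann, \cite{Hof},
reduces the bivariate chromatic polynomial of \cite{DPT} to $\xi$. He reduces
the independence polynomial to the bivariate chromatic polynomial. Lastly, the
independence polynomial is hard at almost every point, \cite{BH}.

We know of no simpler published proof of either theorem. For later work on
$Q(G;x,y)$, see \cite{LH}. This paper contains the following.
\begin{itemize}
\item
A linear proof of universality (Theorem \ref{th:universal}). We keep the test
graph $P_3$ of \cite{TAM}, but apply the recurrence for one step only and
subtract. Nothing is expanded or factored, and there are no cases to discard.
Multiplicativity serves only to normalize a constant factor.
\item
A direct proof of the Difficult Point Property (Theorem \ref{th:dpp}). It
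consists of one identity and one interpolation. Like the original proof, it
applies to line graphs of multigraphs.
\item
The complexity of $Q(G;x,y)$ at all remaining rational points
(Corollary \ref{cor:dichotomy}). This answers a question raised in \cite{TAM}.
\end{itemize}
The only result which we use without proof is the $\SP$-hardness of counting
perfect matchings, \cite{Val}.

\subsection*{Outline of the paper}
Section \ref{se:Q} fixes the notation. Section \ref{se:universal} proves the
recurrence and universality. Section \ref{se:complexity}, which does not
depend on Section \ref{se:universal}, treats the complexity of evaluation.
Section \ref{se:conclu} lists open problems.

\section{The Polynomials $Q(G;x,y)$ and $U(G;\beta,\gamma)$}
\label{se:Q}

Graphs are finite and simple unless they are called multigraphs. A graph
$G=(V,E)$ has $n(G)$ vertices and $k(G)$ components. Both numbers are $0$ for
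the null graph $\emptyset$, and we put $0^0=1$. We write $K_n$, $E_n$ and
$P_n$ for the complete graph, the edgeless graph and the path on $n$ vertices,
and $G[A]$ for the subgraph induced by $A\subseteq V$. Then
\[
Q(G;x,y)=\sum_{A\subseteq V}x^{|A|}y^{k(G[A])}.
\]
For the recurrence, other coordinates are more convenient. Let
\[
w(H)=\gamma^{\,n(H)-k(H)}(\beta+\gamma)^{k(H)},
\qquad
U(G;\beta,\gamma)=\sum_{A\subseteq V}w(G[A]).
\]
We abbreviate this polynomial, which has integer coefficients, by $U(G)$.
Comparing the sums term by term gives
\begin{equation}
\label{eq:subst}
Q(G;x,y)=U(G;x(y-1),x),
\qquad
U(G;\beta,\gamma)=Q\Bigl(G;\gamma,\frac{\beta}{\gamma}+1\Bigr),
\end{equation}
the latter for $\gamma\neq0$. Since $n$ and $k$ are additive over disjoint
unions, $w$ is multiplicative, and therefore
\begin{equation}
\label{eq:mult}
U(G\sqcup H)=U(G)\,U(H).
\end{equation}

\section{Recursive Definition and Universality}
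\label{se:universal}

\subsection{Eliminating a Vertex}
Let $v$ be a vertex of $G$, and let $N[v]$ consist of $v$ and its neighbors.
The three operations of \cite{TAM} are:
\begin{description}
\item[Deletion] $G-v$ is the subgraph induced by $V\setminus\{v\}$.
\item[Extraction] $G-N[v]$ is the subgraph induced by $V\setminus N[v]$.
\item[Contraction] $G/v$ is $G-v$ with the neighbors of $v$ made into a clique.
\end{description}
The next proposition is the recurrence of \cite{TAM}. Its proof is their
count, condensed into an identity for $w$.

\begin{proposition}
\label{prop:rec}
For every graph $G$ and every vertex $v$ of $G$,
\[
U(G)=U(G-v)+\beta\,U(G-N[v])+\gamma\,U(G/v).
\]
\end{proposition}

\begin{proof}
Let $A\subseteq V\setminus\{v\}$. Contracting $v$ in $G[A\cup\{v\}]$ gives
$(G/v)[A]$. This removes one vertex and keeps the number of components, unless
$v$ is isolated, in which case it just removes the component $\{v\}$. Hence
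\[
w(G[A\cup\{v\}])=\gamma\,w((G/v)[A])+
\begin{cases}
\beta\,w(G[A]) & \text{if } A\subseteq V\setminus N[v],\\
0 & \text{otherwise.}
\end{cases}
\]
Add $w(G[A])$ to both sides and sum over $A$.
\end{proof}

\subsection{Universality}
Let $R$ be a commutative ring with $1$, and let
$\alpha,\beta,\gamma,\delta,\varepsilon\in R$. Following \cite{TAM}, we
consider these conditions on a graph invariant $f$ with values in $R$:
\begin{enumerate}
\item[(a)] $f(G\sqcup H)=f(G)f(H)$ for all non-null graphs $G$ and $H$;
\item[(b)] $f(G)=\alpha f(G-v)+\beta f(G-N[v])+\gamma f(G/v)$ for every graph
$G$ and \emph{every} vertex $v$ of $G$;
\item[(c)] $f(\emptyset)=\delta$;
\item[(d)] $f(E_1)=\varepsilon$.
\end{enumerate}
We call $f$ \emph{proper} if $f(G)$ is not a function of $n(G)$ alone.

Condition (b) is linear, so a constant multiple of a solution is a solution.
By induction on $n(G)$, two solutions of (b) which agree on $\emptyset$ agree
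on all graphs. The key observation is that $(\alpha-1)f$ is never proper.

\begin{proposition}
\label{prop:key}
If $f$ satisfies {\rm(b)}, then $(\alpha-1)f(G)$ depends only on $n(G)$.
\end{proposition}

\begin{proof}
Apply (b) once to $K_2$, to $E_2$, to an end of $P_3$ and to the middle of
$P_3$:
\begin{align*}
f(K_2)&=\alpha f(E_1)+\beta f(\emptyset)+\gamma f(E_1),\\
f(E_2)&=\alpha f(E_1)+\beta f(E_1)+\gamma f(E_1),\\
f(P_3)&=\alpha f(K_2)+\beta f(E_1)+\gamma f(K_2),\\
f(P_3)&=\alpha f(E_2)+\beta f(\emptyset)+\gamma f(K_2).
\end{align*}
Put $d=\beta(f(\emptyset)-f(E_1))$. The first two lines give
$f(K_2)-f(E_2)=d$, and then the last two give $\alpha d=d$.

Let $\sigma=\alpha+\beta+\gamma$ and $c=(\alpha-1)f(\emptyset)$. Since
$f(E_1)=\sigma f(\emptyset)$, the equation $(\alpha-1)d=0$ reads
$\beta c=\beta c\sigma$. So $\beta c\sigma^j$ is the same for all $j\geq0$,
and for a vertex $v$ of a graph of order $n$ we get
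\[
\alpha c\sigma^{n-1}+\beta c\sigma^{n-|N[v]|}+\gamma c\sigma^{n-1}=c\sigma^n.
\]
Thus $c\sigma^{n(G)}$ is a solution of (b). It agrees with the solution
$(\alpha-1)f(G)$ on $\emptyset$, hence on all graphs.
\end{proof}

\begin{theorem}[Universality, \cite{TAM}]
\label{th:universal}
Let $R$ be an integral domain, for instance $\mathbb{R}$ or a polynomial ring
over a field.
\begin{enumerate}
\item[(1)]
If $f$ is proper and satisfies {\rm(a)--(d)}, then $\alpha=\delta=1$,
$\varepsilon=1+\beta+\gamma$, and $f(G)=U(G;\beta,\gamma)$ for all $G$.
\item[(2)]
Conversely, $U$ satisfies {\rm(a)--(d)} with these constants, and it is proper
as a polynomial in $\beta$ and $\gamma$. It is therefore the unique proper
graph polynomial defined by {\rm(a)--(d)}, and it is equivalent to $Q(G;x,y)$
under the substitutions \eqref{eq:subst}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $G_1,G_2$ of the same order with $f(G_1)\neq f(G_2)$. Proposition
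\ref{prop:key} gives $(\alpha-1)(f(G_1)-f(G_2))=0$, so $\alpha=1$. By
Proposition \ref{prop:rec}, $\delta U$ is now a solution of (b). It agrees
with $f$ on $\emptyset$, so $f=\delta U$.

In particular $\delta\neq0$, and by \eqref{eq:mult} some component $H$ of
$G_1$ or $G_2$ has $U(H)\neq0$. Condition (a) for $H\sqcup H$ says that
$\delta U(H)^2=\delta^2U(H)^2$. Hence $\delta=1$ and
$\varepsilon=U(E_1)=1+\beta+\gamma$.

(2) Condition (a) is \eqref{eq:mult}, and (b) is Proposition \ref{prop:rec}.
The definition of $U$ gives (c), (d) and $U(E_2)-U(K_2)=\beta(\beta+\gamma)$.
\end{proof}

\begin{remark}
In \cite{TAM} the constants are real, with the comment that other fields or
rings may be used. Proposition \ref{prop:key} holds in every commutative ring,
but zero divisors must be excluded from Theorem \ref{th:universal}. Over
$\mathbb{Z}\times\mathbb{Z}$, the invariant $f(G)=(U(G;1,1),0^{n(G)})$ is
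proper and satisfies {\rm(a)} and {\rm(b)} with
$\alpha=\beta=\gamma=(1,0)\neq1$.
\end{remark}

\section{Complexity of Evaluating $Q(G;x,y)$}
\label{se:complexity}

In this section the point $(x,y)\in\mathbb{Q}^2$ is fixed and the input is a
graph. Hardness refers to polynomial time Turing reductions.

\subsection{A Reduction from Perfect Matchings}
The line graph $L(M)$ of a multigraph $M$ is the simple graph whose vertices
are the edges of $M$, two of them being adjacent if they have a common end.

\begin{theorem}[Difficult Point Property, \cite{TAM}]
\label{th:dpp}
If $x\notin\{0,-1,-2\}$ and $y\notin\{0,1\}$, then evaluating $Q(-;x,y)$ is
$\SP$-hard, even on line graphs of bipartite multigraphs.
\end{theorem}

We start from the theorem of L.G.~Valiant on the permanent, \cite{Val}.

\begin{theorem}[Valiant 1979]
\label{th:valiant}
Computing the number $\mathrm{pm}(G)$ of perfect matchings of a bipartite
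graph $G$ is $\SP$-hard.
\end{theorem}

The idea is that pendant edges of weight $-1/y$ cancel every edge set which
leaves a vertex uncovered.

\begin{proof}[Proof of Theorem \ref{th:dpp}]
Let $G=(V,E)$ be bipartite, with $m$ edges and an even number $n$ of vertices.
For $F\subseteq E$, let $i(F)$ be the number of isolated vertices of $(V,F)$,
and let $c(F)$ be the number of its other components. Put
\[
\Phi(s,t)=\sum_{F\subseteq E}s^{|F|}\,y^{c(F)}\,(1+t)^{n-i(F)}\,(1+ty)^{i(F)}.
\]
At $t=-1/y$ only the sets $F$ which cover $V$ remain, and those with $n/2$
edges are the perfect matchings. So the coefficient of $s^{n/2}$ is
\begin{equation}
\label{eq:pm}
[s^{n/2}]\,\Phi(s,-1/y)=y^{n/2}\,(1-1/y)^n\,\mathrm{pm}(G).
\end{equation}
The factor in front of $\mathrm{pm}(G)$ is not zero. By Theorem
\ref{th:valiant}, it suffices to compute $\Phi$ with an oracle for $Q(-;x,y)$.

For $a,b\geq1$, form the bipartite multigraph $M_{a,b}$ by replacing each edge
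of $G$ with $a$ parallel copies and attaching $b$ pendant edges to each vertex
of $V$. Let $x_j=(1+x)^j-1$, which is the sum of $x^{|S|}$ over the nonempty
subsets $S$ of a $j$-element set. We claim that
\begin{equation}
\label{eq:identity}
Q(L(M_{a,b});x,y)=\Phi(x_a,x_b).
\end{equation}
The left side is a sum over sets of edges of $M_{a,b}$, with a factor $x$ for
each chosen edge and a factor $y$ for each component formed by the chosen
edges. Group the terms by the set $F\subseteq E$ of edges of which some copy
is chosen. These copies contribute $x_a^{|F|}y^{c(F)}$. At a vertex covered by
$F$, the pendant edges create no new component and contribute $1+x_b$. At any
other vertex of $V$, a nonempty choice of pendant edges creates exactly one
component, so the contribution is $1+x_by$. This proves \eqref{eq:identity}.

As $1+x\notin\{0,1,-1\}$, the rationals $x_1,x_2,\ldots$ are distinct, and
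$x_j$ has $O(j)$ bits. The degree of $\Phi$ is at most $m$ in $s$ and at most
$n$ in $t$. Hence Lagrange interpolation recovers $\Phi$ in polynomial time
from the values \eqref{eq:identity} with $1\leq a\leq m+1$ and
$1\leq b\leq n+1$.
\end{proof}

The tools used here have a history. Interpolation by parallel edges is used in
\cite{JVW}, and it is one of the steps in \cite{Hof}. The parameter $c(F)$
underlies the covered components polynomial of M.~Trinks, \cite{Tri}. Without
the factor $y^{c(F)}$, our $\Phi$ is a form of the generating function whose
evaluations S.D.~Noble, \cite{Nob}, proved to be hard. C.~Brand, H.~Dell and
M.~Roth, \cite{BDR}, extract perfect matchings in a similar way from a forest
polynomial with two edge weights. What shortens the proof is the pair of
equations \eqref{eq:pm} and \eqref{eq:identity}. They work for each
$y\notin\{0,1\}$, so no reduction between different values of $y$ is needed.

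\subsection{The Lines $x=-1$ and $x=-2$}
On these lines the sequence $x_j$ takes at most two values, and the
interpolation fails. We leave the lines by attaching a fixed graph to every
vertex, a device which M.~Bl\"aser and C.~Hoffmann, \cite{BH}, use for the
interlace polynomial.

\begin{corollary}
\label{cor:dichotomy}
Let $(x,y)\in\mathbb{Q}^2$. If $xy=0$ or $y=1$, then $Q(-;x,y)$ can be
evaluated in polynomial time. Otherwise its evaluation is $\SP$-hard.
\end{corollary}

\begin{proof}
We have $Q(G;x,y)=1$ if $xy=0$, and $Q(G;x,1)=(1+x)^{n(G)}$. By Theorem
\ref{th:dpp}, only the case $x\in\{-1,-2\}$, $y\notin\{0,1\}$ remains.

Let $B_r$ be $K_{2r+2}$ with $r$ disjoint edges removed, and let $p,q$ be the
two vertices on no removed edge. Form $G^{(r)}$ by giving each vertex $v$ of
$G$ its own copy of $B_r$ and joining $v$ to all vertices of that copy except
$p$ and $q$. In the sum defining $Q(G^{(r)};x,y)$, fix the set $A$ of chosen
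vertices of $G$, and sum over the set $S$ of chosen vertices in the copy at
$v$. No choice of $S$ merges components of $G[A]$.

Let $v\notin A$. Each nonempty $S$ adds one component, except for the $r$
non-adjacent pairs, which add two. The copy contributes
\[
\lambda=1+y\bigl((1+x)^{2r+2}-1\bigr)+rx^2y(y-1).
\]
Let $v\in A$. The three nonempty subsets of $\{p,q\}$ add one component, and
all other sets $S$ add none. The copy contributes
\[
\mu=(1+x)^{2r+2}+(y-1)(2x+x^2).
\]
So, if $\lambda\neq0$,
\[
Q(G^{(r)};x,y)=\lambda^{n(G)}\,Q(G;x',y),\qquad x'=x\mu/\lambda.
\]
For $x=-1$ we have $\mu=1-y$, and for $x=-2$ we have $\mu=1$. In both cases
$\mu$ is a nonzero constant, while $\lambda$ is an affine function of $r$ with
slope $x^2y(y-1)\neq0$. Fix $r$, depending only on $(x,y)$, so large that
$|\lambda|>|x\mu|$. Then $0<|x'|<1$, so Theorem \ref{th:dpp} applies to
$(x',y)$, and we have reduced evaluation at $(x',y)$ to evaluation at $(x,y)$.
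\end{proof}

\section{Conclusions and Open Problems}
\label{se:conclu}

The universality of $Q(G;x,y)$ is a linear phenomenon. The proof of Theorem
\ref{th:universal} shows that, over an integral domain, every proper solution
of the recurrence is a constant multiple of $U$, whether or not it is
multiplicative. The hardness of $Q(G;x,y)$ comes straight from perfect
matchings, and it holds at all rational points off three trivial lines.

The graphs $G^{(r)}$ need not be line graphs. In \cite{TAM} it is asked
whether some point is hard in general but easy for line graphs. For line
graphs of multigraphs, what remains of this question is the following.

\begin{problem}
Let $x\in\{-1,-2\}$. For which $y$ is $Q(-;x,y)$ hard to evaluate on line
graphs of multigraphs?
\end{problem}

Proposition \ref{prop:key} needs only graphs with at most three vertices.

\begin{problem}
For which families of local vertex operations can the consistency of a linear
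recurrence be decided on graphs of bounded order?
\end{problem}

\end{document}
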